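\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{inv}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{From cyclic distances to mutation distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mutation distance $D(I,J)$ of Farber and Postnikov: the least number of square moves needed to pass from a reduced plabic graph with a face labeled $I$ to one with a face labeled $J$. We determine it up to an absolute constant, for every pair of $k$-element subsets of $\{1,\ldots,n\}$. Place the $2m$ elements of the symmetric difference on a cycle, and let $N$ be the sum of the pairwise distances within $I\setminus J$, minus $\binom{m+1}{3}$. We prove that $N\le D(I,J)\le \frac92N$. The lower bound comes from an exact signed count of square moves, which is the same for every chain from $I$ to $J$. It follows that the mutation distance of a typical pair has order $m^3$, whereas the lower bound of Farber and Galashin is at most quadratic.
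\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we measure how far apart two Pl\"ucker coordinates are in the graph of square moves. Two $k$-element subsets $I,J$ of $[n]=\{1,\ldots,n\}$ label faces of a common reduced plabic graph for the top cell of the positive Grassmannian exactly when they are weakly separated \cite{LZ,OPS}. In general, one starts from a graph containing $I$ and applies square moves until $J$ appears. The least number of moves, over all choices of the starting graph, is the \textit{mutation distance} $D(I,J)$. A precise definition is given in Section \ref{sec:moves}.

\subsection{Motivation and earlier work}

Farber and Postnikov \cite{FP} introduced the mutation distance in their study of equal smallest minors in the positive Grassmannian. They found shortest chains in a number of examples and asked how to calculate $D(I,J)$ in general. The difficulty is that neither end of the chain is specified.

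Farber and Galashin \cite{FG} calculated $D(I,J)$, using the octahedron recurrence, for a family of complementary pairs that cut the circle into four intervals. For general pairs they studied the \textit{cluster distance} $d(I,J)$, the least number of face labels in which a graph containing $I$ can differ from a graph containing $J$. This is the only general lower bound on $D(I,J)$ that we are aware of. They evaluated it for generic pairs, and their results show that
$$d(I,J)\le (m-1)^2,\qquad\text{where } m=|I\setminus J|.$$
We shall see that this typically misses the mutation distance by a factor of order $m$.

\subsection{Summary of results}

Delete from the circle all elements outside the symmetric difference of $I$ and $J$. What remains is a cycle of length $2m$, and we write $\dist$ for the distance along it. Put
\begin{equation}\label{eq:N}
N(I,J)=\sum_{\{i,i'\}\subseteq I\setminus J}\dist(i,i')-\binom{m+1}{3}.
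\end{equation}
The binomial coefficient is the value of the sum when $I\setminus J$ is an arc of the cycle.

There are two main results. Theorem \ref{thm:count} shows that, for complementary $I$ and $J$, a certain signed count of the moves in \textit{any} chain from $I$ to $J$ equals $N(I,J)$. Theorem \ref{thm:main} states that for all $k$, $n$, $I$ and $J$,
$$N(I,J)\le D(I,J)\le \tfrac92\,N(I,J).$$
Its proof constructs a chain whose length is within a factor $9/2$ of the minimum. This settles the order of magnitude of the mutation distance for every pair. We do not obtain its exact value: the lower bound is sometimes attained and sometimes not, as the examples in Section \ref{sec:examples} show.

\section{Square moves and boundary operators}\label{sec:moves}

We order $[n]$ cyclically, and abbreviate $S\cup\{a,b\}$ to $Sab$.

\begin{defn}[\cite{LZ}]
Two sets $K,L\in\binom{[n]}{k}$ are \textit{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in K\setminus L$ and $b,d\in L\setminus K$. By a \textit{maximal collection} we mean a family of pairwise weakly separated $k$-element subsets that is maximal by inclusion.
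\end{defn}

Maximal collections are the sets of face labels of reduced plabic graphs for the top cell \cite{OPS}. Each has exactly $k(n-k)+1$ elements \cite{DKK,OPS}. In particular, a weakly separated family with at least this many elements is maximal.

\begin{defn}[\cite{FP}]
Maximal collections $\C,\C'$ differ by a \textit{square move} if there are $S\in\binom{[n]}{k-2}$ and cyclically ordered $a,b,c,d\notin S$ such that
$$\C\setminus\C'=\{Sac\},\qquad \C'\setminus\C=\{Sbd\},\qquad Sab,\,Sbc,\,Scd,\,Sda\in\C\cap\C'.$$
A \textit{chain from $I$ to $J$} of length $t$ is a sequence $\C_0,\ldots,\C_t$ of maximal collections, consecutive ones differing by a square move, with $I\in\C_0$ and $J\in\C_t$. The least length of such a chain is $D(I,J)$.
\end{defn}

We shall need the following theorem of Oh and Speyer.

\begin{thm}[\cite{OS}]\label{thm:OS}
Any two maximal collections containing a given family $\mathcal{B}$ are joined by a sequence of square moves through maximal collections that all contain $\mathcal{B}$.
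\end{thm}

For a nonempty set $K$ put $\partial K=K\setminus\{\min K\}$, and put $\partial\C=\{\partial K:K\in\C\}$. This is the boundary operator of Early \cite{Early}, who noted that it preserves weak separation and asked whether it preserves maximality; for that question see \cite{KLZ}. We also need its effect on square moves, and we prove all three statements.

\begin{lem}\label{lem:boundary}
If $\C$ is a maximal collection in $\binom{[n]}{k}$, then $\partial\C$ is a maximal collection of $(k-1)$-element subsets of $\{2,\ldots,n\}$. If $\C,\C'$ differ by a square move, then $\partial\C,\partial\C'$ are equal or differ by a square move.
\end{lem}

\begin{proof}
Let $K,L\in\C$, with $p=\min K\le q=\min L$. If $p=q$, then $\partial$ does not change the two set differences. If $p<q$, then
$$p\in K\setminus L,\qquad \partial K\setminus\partial L\subseteq(K\setminus L)\cup\{q\},\qquad \partial L\setminus\partial K\subseteq L\setminus K.$$
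Suppose that some quadruple violates weak separation for $\partial K,\partial L$. Its two elements from $\partial L$ exceed $q$, so $p$ and $q$ lie on the same side of the chord joining them. Replacing $q$ by $p$, if $q$ occurs, gives a quadruple that violates weak separation for $K,L$. Hence $\partial\C$ is weakly separated.

Call $K\in\C$ \textit{redundant} if $\partial K=\partial K'$ for some $K'\in\C$ with $\min K'<\min K$. We claim that distinct redundant sets have distinct minima. Suppose that $Lq\ne L'q$ are both redundant with minimum $q$. Choose $x\in L\setminus L'$ and $y\in L'\setminus L$; by symmetry we may assume $x<y$. Some $Lp$ with $p<q$ lies in $\C$, and then $p<q<x<y$ violates weak separation for $Lp$ and $L'q$. This proves the claim. The minimum of a redundant set lies in $\{2,\ldots,n-k+1\}$, so
$$|\partial\C|\ge|\C|-(n-k)=(k-1)(n-k)+1.$$
Thus $\partial\C$ is maximal.

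Now consider a square move. Exchanging $\C$ and $\C'$ if necessary, we may assume $a<b<c<d$. Let $s=\min S$, with $s=\infty$ if $S$ is empty.
\begin{enumerate}
\item If $b<s$, then $\partial(Sac)=\partial(Sbc)$ and $\partial(Sbd)=\partial(Sda)$, so $\partial\C=\partial\C'$.
\item If $s<a$, then $\partial$ removes $s$ from each of the six sets of the move.
\item If $a<s<b$, put $T=S\setminus\{s\}$. Then $\partial$ sends $Sac,Sbd$ to $Tsc,Tbd$, and sends the other four sets to $Tsb,Tbc,Tcd,Tds$.
\end{enumerate}
In the last two cases the six images have the form required for a square move. The sets $\partial(Sac)$ and $\partial(Sbd)$ are not weakly separated, so each lies in just one of $\partial\C,\partial\C'$. All other members are common to both.
\end{proof}

\begin{prop}\label{prop:reduction}
Deleting from the ground set an element $e$ outside the symmetric difference of $I$ and $J$ does not change $D(I,J)$.
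\end{prop}

\begin{proof}
Complementation and rotation preserve maximal collections and square moves, so we may assume that $e=1\in I\cap J$. By Lemma \ref{lem:boundary}, a chain from $I$ to $J$ gives a chain from $\partial I$ to $\partial J$ that is no longer.

Conversely, take a chain from $\partial I$ to $\partial J$. In each collection, add $1$ to every set, and then adjoin the $n-k$ cyclic intervals of size $k$ that avoid $1$. A cyclic interval is weakly separated from every $k$-element set. The resulting families are therefore weakly separated and have $k(n-k)+1$ elements, so they form a chain from $I$ to $J$ of the same length.
\end{proof}

By its definition, $N(I,J)$ is also unchanged by such deletions. \textit{From here until Theorem \ref{thm:main} we assume that $n=2m$, $k=m\ge2$ and $J=[n]\setminus I$.}

Write $W(I)=\sum_{\{i,i'\}\subseteq I}\dist(i,i')$. The distances from any one point of the cycle sum to $m^2$, so $2W(I)$ and $2W(J)$ both equal $m^3-\sum_{i\in I,\,j\in J}\dist(i,j)$. Hence
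\begin{equation}\label{eq:W}
W(I)=W(J)=N(I,J)+\binom{m+1}{3}.
\end{equation}
The first equality is an instance of Babbitt's hexachord theorem.

\section{Cyclic distances count alternating moves}\label{sec:lower}

\begin{defn}
The \textit{sign} of a square move that replaces $Sac$ by $Sbd$ is
$$\varepsilon=\begin{cases}+1&\text{if } a,c\in I\text{ and }b,d\in J,\\ -1&\text{if } a,c\in J\text{ and }b,d\in I,\\ \phantom{+}0&\text{otherwise.}\end{cases}$$
We call the move \textit{alternating} if $\varepsilon\ne0$.
\end{defn}

We first show that the sum of the signs along a sequence of moves depends only on its two ends, and then we evaluate the sum on one convenient chain. Bounding a flip distance by such a path-independent quantity goes back to the volume argument of Sleator, Tarjan and Thurston \cite{STT}.

For $a<b<c$ put $f(a,b,c)=1$ if $a,c\in J$ and $b\in I$, and put $f(a,b,c)=0$ otherwise. Extend $f$ to an antisymmetric function on $[n]^3$, and set
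$$\delta f(a,b,c,d)=f(b,c,d)-f(a,c,d)+f(a,b,d)-f(a,b,c).$$
If $x$ is the indicator vector of $I$ and $a<b<c<d$, then
\begin{align*}
\delta f(a,b,c,d)&=(x_a-x_b)x_c(1-x_d)+(1-x_a)x_b(x_c-x_d)\\
&=x_a(1-x_b)x_c(1-x_d)-(1-x_a)x_b(1-x_c)x_d.
\end{align*}
Thus the move that replaces $Sac$ by $Sbd$ has sign
\begin{equation}\label{eq:cocycle}
\varepsilon=\delta f(a,b,c,d).
\end{equation}

\begin{defn}
Let $\C$ be a maximal collection and let $L\in\binom{[n]}{m-1}$. List the elements $e\notin L$ with $Le\in\C$ in cyclic order, as $e_1,\ldots,e_r$, and let $e_{r+1}=e_1$. Put
$$F_L(\C)=\sum_{s\in L}\sum_{t=1}^r f(s,e_t,e_{t+1}),\qquad F(\C)=\sum_LF_L(\C).$$
\end{defn}

By antisymmetry, $F_L(\C)=0$ whenever $r\le2$.

\begin{lem}\label{lem:potential}
If a square move of sign $\varepsilon$ takes $\C$ to $\C'$, then $F(\C')-F(\C)=3\varepsilon$.
\end{lem}

\begin{proof}
Reversing the move negates both sides, so we may assume that it replaces $Sac$ by $Sbd$ with $a<b<c<d$. Only the terms with $L\subset Sac$ or $L\subset Sbd$ can change. We use the fact that every set in $\C\cap\C'$ is weakly separated from both $Sac$ and $Sbd$.

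First let $L=Sac\setminus\{s\}$ with $s\in S$, and suppose that $Le\in\C$ with $e\ne s$. Weak separation from $Sbd$ forces $e\in\{b,d\}$. If $e=b$, it also forces $s$ and $d$ to lie on the same side of the chord $ac$. If $e=d$, the same holds for $s$ and $b$. These cannot both occur, so $r\le2$ and $F_L(\C)=F_L(\C')=0$. The sets $Sbd\setminus\{s\}$ are treated in the same way.

Next let $L=Sa$. If $Sae\in\C$ with $e\notin\{b,c,d\}$, then weak separation from $Sbd$ puts $e$ on the same side of the chord $bd$ as $a$. Hence $b,c,d$ are consecutive in the cyclic list for $L$, and the move deletes $c$. Put
$$\tau_s(b,c,d)=f(s,b,c)+f(s,c,d)+f(s,d,b),\qquad \tau_L=\sum_{s\in L}\tau_s.$$
Then $F_{Sa}(\C')-F_{Sa}(\C)=-\tau_{Sa}(b,c,d)$. The same reasoning for $Sb$, $Sc$ and $Sd$ gives
$$F(\C')-F(\C)=-\tau_{Sa}(b,c,d)+\tau_{Sb}(c,d,a)-\tau_{Sc}(d,a,b)+\tau_{Sd}(a,b,c).$$
For each $s\in S$ the four contributions cancel, because the two triangulations of the quadrilateral $abcd$ have the same boundary. By \eqref{eq:cocycle}, the remaining terms are
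\begin{align*}
-\tau_a(b,c,d)&=\varepsilon-f(b,c,d),&\tau_b(c,d,a)&=\varepsilon+f(a,c,d),\\
-\tau_c(d,a,b)&=\varepsilon-f(a,b,d),&\tau_d(a,b,c)&=\varepsilon+f(a,b,c).
\end{align*}
Their sum is $4\varepsilon-\delta f(a,b,c,d)=3\varepsilon$.
\end{proof}

The convenient chain will consist of regular plabic graphs. Let $p_1,\ldots,p_n$ be the vertices, in order, of a convex polygon with no two parallel chords. A vector $h\in\mathbb{R}^n$ lifts them to points $(p_a,h_a)\in\mathbb{R}^3$. Call $h$ \textit{generic} if no four lifted points are coplanar. Each quadruple is coplanar on its own hyperplane in $\mathbb{R}^n$. Let $\C(h)$ consist of the $m$-element sets whose lifts lie strictly below some nonvertical plane that has all the other lifts strictly above it. We use the following known facts.

\begin{prop}[\cite{Galashin,GPW}]\label{prop:regular}
If $h$ is generic, then $\C(h)$ is a maximal collection. Suppose that $h$ crosses the hyperplane of a quadruple $a<b<c<d$ and no other, and that the lifted chord $ac$ passes from below to above the lifted chord $bd$. Let $S$ index the points below the common plane of the four lifts. If $|S|=m-2$, then $\C(h)$ changes by the square move replacing $Sac$ by $Sbd$. Otherwise $\C(h)$ does not change.
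\end{prop}

The next proof counts the tiles on one side of a level in a zonotopal tiling. Counts of this kind have been used to bound the distance between two \textit{given} tilings; see \cite{BG}, and the bound of Balitskiy and Wellman discussed in \cite{GPW}.

\begin{lem}\label{lem:evaluation}
There is a chain from $I$ to $J$ whose signs sum to $N(I,J)$.
\end{lem}

\begin{proof}
For generic $h$, let $\ell_h(a,b,c)$ be the number of lifted points strictly below the plane through the lifts of $a,b,c$. Put
$$\Phi(h)=\sum_{\substack{a<b<c\\ \ell_h(a,b,c)\le m-2}}f(a,b,c).$$
At a crossing as in Proposition \ref{prop:regular}, the levels of $abc$ and $acd$ rise from $|S|$ to $|S|+1$. The levels of $abd$ and $bcd$ fall from $|S|+1$ to $|S|$, and no other level changes. So $\Phi$ changes by $\delta f(a,b,c,d)$ if $|S|=m-2$, and otherwise it is unchanged. By \eqref{eq:cocycle}, along a path that crosses the hyperplanes one at a time, the signs of the square moves sum to the change in $\Phi$.

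Let $h$ be a small generic perturbation of the vector that is $-1$ on $I$ and $0$ on $J$. Then $I\in\C(h)$ and $J\in\C(-h)$, so a generic path from $h$ to $-h$ gives a chain from $I$ to $J$. Its signs sum to $\Phi(-h)-\Phi(h)$. Since $\ell_{-h}=2m-3-\ell_h$, each triple $j<i<j'$ with $j,j'\in J$ and $i\in I$ contributes $+1$ to this difference if $\ell_h\ge m-1$, and $-1$ otherwise. In both cases its contribution is
\begin{equation}\label{eq:contribution}
|\ell_h-m+2|-|\ell_h-m+1|.
\end{equation}

Fix $j<j'$ in $J$. Put $g=j'-j$, and suppose that $u$ elements of $I$ and $v$ elements of $J$ lie strictly between them. Thus $u+v=g-1$ and $v\le m-2$. Before the perturbation, the plane through the lifts of $j,i,j'$ has height $0$ over the line $p_jp_{j'}$ and height $-1$ over $p_i$. Consequently:
\begin{itemize}
\item the $2m-1-g$ points outside $[j,j']$ lie below it;
\item the elements of $J$ between $j$ and $j'$ lie above it;
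\item another element $i'\in I$ between $j$ and $j'$ lies below it if $p_{i'}$ is closer than $p_i$ to the line $p_jp_{j'}$, and above it otherwise.
\end{itemize}
All these relations are strict, so they survive the perturbation. As $i$ varies, $\ell_h(j,i,j')$ therefore runs through $u$ consecutive integers starting at $2m-1-g$. The sum of \eqref{eq:contribution} over $i$ telescopes to
$$|m-g+u|-|m-g|=(m-1-v)-\bigl(m-\dist(j,j')\bigr)=\dist(j,j')-(v+1).$$
Finally, $v+1$ is the difference between the ranks of $j'$ and $j$ in $J$, and these differences sum to $\binom{m+1}{3}$ over all pairs. The total is $W(J)-\binom{m+1}{3}$, which is $N(I,J)$ by \eqref{eq:W}.
\end{proof}

We come to our first main result.

\begin{thm}\label{thm:count}
In every chain from $I$ to its complement $J$, the signs of the moves sum to $N(I,J)$. In particular, $D(I,J)\ge N(I,J)$.
\end{thm}

\begin{proof}
In an alternating move, one of $Sac,Sbd$ fails to be weakly separated from $I$. Hence a move between two collections that both contain $I$ has sign $0$. By Theorem \ref{thm:OS} and Lemma \ref{lem:potential}, $F$ takes a single value on the maximal collections containing $I$. For the same reason it takes a single value on those containing $J$. By Lemma \ref{lem:potential}, all chains from $I$ to $J$ have the same sum of signs, and Lemma \ref{lem:evaluation} evaluates that sum.
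\end{proof}

\section{Double wiring diagrams give short chains}\label{sec:upper}

Let $\gamma$ be one of the $2m$ gaps between consecutive elements of the cycle. It determines two half circles $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,\ldots,b_m\}$, indexed away from $\gamma$, so that the cyclic order is
$$a_m,\ldots,a_2,a_1,\ b_1,b_2,\ldots,b_m.$$

\begin{defn}
Let $\inv_\gamma(I,J)$ be the number of pairs $(i,j)\in I\times J$ such that $i$ and $j$ lie in the same half and $j$ has the smaller index. Put $\iota(I,J)=\min_\gamma\inv_\gamma(I,J)$.
\end{defn}

Passing to the opposite gap exchanges the roles of $I$ and $J$, so $\iota(I,J)=\iota(J,I)$.

A \textit{sweep} of $A$ transforms the linear order $(a_1,\ldots,a_m)$ into its reverse by $\binom m2$ swaps of adjacent entries. In other words, it is a reduced word for the longest permutation. Sweeps of $B$ are defined in the same way. A shuffle of a sweep of $A$ with a sweep of $B$ is a double wiring diagram, in the sense of Fomin and Zelevinsky \cite{FZ}.

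At each moment of a shuffle we have an order on $A$ and an order on $B$. For $0\le s\le m$, let $K_s$ consist of the first $s$ entries of the former and the first $m-s$ entries of the latter. Each swap changes exactly one $K_s$, and we call this $s$ its \textit{height}. The \textit{collection of the shuffle} consists of all the sets $K_s$ at all moments. The next lemma expresses the local moves of \cite{FZ} in our notation.

\begin{lem}\label{lem:dwd}
The collection of a shuffle is a maximal collection. Moreover:
\begin{enumerate}
\item Interchanging two consecutive swaps with disjoint entries leaves the collection unchanged if their heights differ, and is a square move if their heights agree.
\item A braid move on three consecutive swaps in the same half is a square move.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $K$ occurs no later than $K'$, and that $x\in K\setminus K'$ and $y\in K'\setminus K$ lie in the same half. Then $x$ precedes $y$ at the earlier moment and follows it at the later one, so $x$ has the smaller index. Hence some arc around $\gamma$ contains $K\setminus K'$ and avoids $K'\setminus K$, and the two sets are weakly separated. Each of the $m(m-1)$ swaps increases the sum of the indices in one $K_s$, and $|K_s\cap A|=s$. The collection thus has $(m+1)+m(m-1)=m^2+1$ elements, so it is maximal.

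In (1), if the heights differ, then the sequence of values of each $K_s$ is unaffected. If both heights equal $s$, then one swap exchanges adjacent entries $a,a'$ of $A$ and the other exchanges adjacent entries $b,b'$ of $B$. The cyclic order is $a',a,b,b'$. For a suitable $S$ we have $K_{s+1}=Saa'$ and $K_{s-1}=Sbb'$, while $K_s$ goes from $Sab$ to $Sa'b'$ through either $Sa'b$ or $Sab'$. This is a square move.

In (2), say that the three swaps reverse the entries $x,y,z$ in positions $s,s+1,s+2$ of $A$. Let $e$ be the entry in position $m-s$ of $B$, so that the cyclic order is $z,y,x,e$. For a suitable $S$, the set $K_s$ goes from $Sxe$ to $Sze$, and $K_{s+1}$ goes from $Sxy$ to $Syz$. The only other set produced is $Sye$ for one order of the swaps and $Sxz$ for the other. This is again a square move.
\end{proof}

In a sweep, three entries $x,y,z$ with increasing indices are swapped either in the order $xy,xz,yz$ or in the reverse order. Call the triple \textit{positive} or \textit{negative} accordingly. We use the following property of the second higher Bruhat order.

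\begin{thm}[\cite{MS,Ziegler}]\label{thm:bruhat}
Two sweeps in which all triples have the same respective signs are related by commutations. A sweep with $t$ negative triples can be transformed into one with none by commutations and $t$ braid moves. The same holds with ``positive'' in place of ``negative.''
\end{thm}

\begin{lem}\label{lem:sweeps}
Let $\alpha$ be a linear order on $A$ with $p$ inversions, and let $\bar\alpha$ be its reverse. For each $\sigma\in\{+,-\}$ there are a sweep $U$ through $\alpha$ and a sweep $V$ through $\bar\alpha$ such that:
\begin{enumerate}
\item $U$ can be transformed into $V$ by commutations and at most $(m-2)p$ braid moves;
\item the part of $U$ after $\alpha$ and the part of $V$ before $\bar\alpha$ each swap the positions $s,s+1$ at most $m-s$ times if $\sigma=+$, and at most $s$ times if $\sigma=-$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=+$. To pass from one order to another we use insertion sort: for $t=2,\ldots,m$, move the entry in position $t$ leftward to its correct place among the first $t$ entries. This swaps exactly the pairs on which the two orders differ. It swaps the positions $s,s+1$ at most once for each $t>s$, which gives (2). Let $U$ consist of two insertion sorts, from the initial order to $\alpha$ and from $\alpha$ to the final order. Define $V$ in the same way using $\bar\alpha$.

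Consider a triple with $0$ or $3$ inversions in $\alpha$. In each of $U$ and $V$ it is reversed within a single insertion sort, so it is positive in both. Now consider a triple with $1$ or $2$ inversions in $\alpha$. Its inverted pairs are swapped first in $U$ and last in $V$, so it is negative in exactly one of the two sweeps. There are at most $(m-2)p$ such triples, since each inversion lies in $m-2$ triples. Theorem \ref{thm:bruhat} now gives (1), by passing through a sweep with no negative triples.

For $\sigma=-$ use the mirror image of this construction, which inserts entries rightward for $t=m-1,\ldots,1$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $D(I,J)\le\left(\frac{3m}{2}-2\right)\iota(I,J)$.
\end{prop}

\begin{proof}
Fix a gap $\gamma$. Let $\alpha$ list first $I\cap A$ and then $J\cap A$, each by increasing index, and define $\beta$ on $B$ in the same way. If $\alpha$ has $p$ inversions and $\beta$ has $q$, then $p+q=\inv_\gamma(I,J)$.

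Choose signs $\sigma_A,\sigma_B$. Lemma \ref{lem:sweeps} gives sweeps $U_A,V_A$ for $\alpha$ and $U_B,V_B$ for $\beta$. Split $V_A=V_A'V_A''$ at $\bar\alpha$, and split $U_B=U_B'U_B''$ at $\beta$. Then $V_A''$ has $p$ swaps and $U_B'$ has $q$ swaps. Consider the four shuffles
$$U_B'\,U_A\,U_B''\ \longrightarrow\ U_B'\,V_A'V_A''\,U_B''\ \longrightarrow\ V_A'\,U_B'U_B''\,V_A''\ \longrightarrow\ V_A'\,V_B\,V_A''.$$
The first passes through the pair of orders $(\alpha,\beta)$, so its collection contains $I$. The last passes through $(\bar\alpha,\bar\beta)$, so its collection contains $J$.

By Lemmas \ref{lem:dwd} and \ref{lem:sweeps}, the first and third arrows together take at most $(m-2)(p+q)$ square moves. For the second arrow, we move each swap of $U_B'$ past $V_A'$ and each swap of $V_A''$ past $U_B''$. A square move occurs only when two swaps of the same height are interchanged. By Lemma \ref{lem:sweeps}(2), the number of swaps of a given height in $V_A'$, averaged over $\sigma_A$, is at most $m/2$. The same holds for $U_B''$, averaged over $\sigma_B$. For one of the four choices of signs, the second arrow therefore takes at most $(p+q)m/2$ square moves. Adding the two bounds and minimizing over $\gamma$ completes the proof.
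\end{proof}

It remains to find a good gap, which we do by averaging around the circle.

\begin{lem}\label{lem:average}
We have $m\,\iota(I,J)\le3N(I,J)$.
\end{lem}

\begin{proof}
For each element $v$ of the cycle, let $X_v\in\{I,J\}$ be the set containing $v$, and let $Y_v$ be the other set. Put
$$H_v=\{v+1,\ldots,v+m\},\qquad o_v=|X_v\cap H_v|.$$
Let $c_v=\inv_\gamma(X_v,Y_v)$, where $\gamma$ is the gap between $v$ and $v+1$. Then $c_v\ge\iota(I,J)$.

Apart from $v$, the two halves contain $o_v$ and $m-1-o_v$ elements of $X_v$. If $x$ is the $t$-th of these in its half, counting away from $v$, then $x$ belongs to exactly $\dist(v,x)-t$ of the pairs counted by $c_v$. Therefore
\begin{align*}
c_v&=\sum_{x\in X_v}\dist(v,x)-\binom{o_v+1}{2}-\binom{m-o_v}{2}\\
&=\sum_{x\in X_v}\dist(v,x)-\binom m2+o_v(m-o_v)-o_v.
\end{align*}
We sum over the $2m$ elements $v$, writing $W=W(I)=W(J)$.
\begin{itemize}
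\item The distances sum to $4W$.
\item Whether $v\in I$ or $v\in J$, we have $o_v(m-o_v)=|I\cap H_v|\,|I\setminus H_v|$. A pair $\{i,i'\}\subseteq I$ is separated by exactly $2\dist(i,i')$ of the half circles $H_v$, so these terms sum to $2W$.
\item For any distinct $v,w$ we have $w\in H_v$ or $v\in H_w$. Applying this to the pairs in $I$ and the pairs in $J$ gives $\sum_vo_v\ge2\binom m2$.
\end{itemize}
Altogether,
$$2m\,\iota(I,J)\le\sum_vc_v\le6W-2(m+1)\binom m2=6W-6\binom{m+1}{3}=6N(I,J).\qedhere$$
\end{proof}

We now drop the assumption that $I$ and $J$ are complementary. For a general pair, $\iota(I,J)$ is computed on the cycle formed by the symmetric difference. The following is our second main result.

\begin{thm}\label{thm:main}
For all $I,J\in\binom{[n]}{k}$,
$$N(I,J)\le D(I,J)\le\tfrac92\,N(I,J).$$
More precisely, if $m=|I\setminus J|\ge2$, then
$$\frac m3\,\iota(I,J)\le N(I,J)\le D(I,J)\le\left(\frac{3m}{2}-2\right)\iota(I,J)\le\left(\frac92-\frac6m\right)N(I,J).$$
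\end{thm}

\begin{proof}
If $m\le1$, then $I$ and $J$ are weakly separated, and $D(I,J)=N(I,J)=0$. If $m\ge2$, then Proposition \ref{prop:reduction} reduces the statement to the complementary case. There it follows from Theorem \ref{thm:count}, Proposition \ref{prop:upper} and Lemma \ref{lem:average}.
\end{proof}

\section{From small examples to typical pairs}\label{sec:examples}

In this section we check Theorem \ref{thm:count} on two small pairs, and then compare the mutation and cluster distances of a typical pair.

\begin{example}
Let $I=1236$ and $J=4578$, a pair considered in \cite{FP}. The six distances within $I$ are $1,1,2,3,3,4$, so $N(I,J)=14-10=4$. Take any maximal collection containing the weakly separated family
$$1236,\ 2346,\ 2367,\ 3467,\ 1237,\ 2378,\ 3678,\ 4678.$$
It admits the successive square moves
$$1236\mapsto2347,\qquad2346\mapsto3457,\qquad2367\mapsto3478,\qquad3467\mapsto4578.$$
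Each has sign $+1$. Thus $D(I,J)=4$, and the lower bound is attained.
\end{example}

\begin{example}
Let $I=135$ and $J=246$, so that $N(I,J)=6-4=2$. Start from the collection consisting of $135,125,134,145$ and the six cyclic intervals. The square moves
$$135\mapsto124,\qquad134\mapsto245,\qquad125\mapsto146,\qquad145\mapsto246$$
have signs $+1,0,0,+1$, which sum to $2$. This chain is shortest, because $d(I,J)=4$ by \cite{FG}. Hence moves of sign $0$ cannot always be avoided.
\end{example}

\begin{cor}
Every pair with $|I\setminus J|=m$ satisfies $D(I,J)\le\frac38m^3$. If $I$ is a uniformly random element of $\binom{[2m]}{m}$ and $J$ is its complement, then with probability tending to $1$ as $m\to\infty$,
$$D(I,J)\ge\left(\tfrac1{12}-o(1)\right)m^3.$$
\end{cor}

\begin{proof}
We may assume $m\ge2$. In the proof of Lemma \ref{lem:average} we saw that $2W=\sum_vo_v(m-o_v)$. Hence $W\le m^3/4$ and $N(I,J)\le(m^3+2m)/12$. Theorem \ref{thm:main} gives
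$$D(I,J)\le\tfrac38m^3-\tfrac12m^2+\tfrac34m-1\le\tfrac38m^3.$$

The mean distance between two distinct points of the cycle is $m^2/(2m-1)$. For random $I$, the nonnegative variable $m^3/4-W(I)$ therefore has mean
$$\frac{m^3}{4}-\binom m2\frac{m^2}{2m-1}=\frac{m^3}{8m-4}.$$
By Markov's inequality it is at most $m^{5/2}$ with probability tending to $1$. In that event $N(I,J)\ge m^3/12-m^{5/2}$.
\end{proof}

\appendix
\section{Bounds for the odd and even subsets}

For $I=\{1,3,\ldots,2m-1\}$ and $J=\{2,4,\ldots,2m\}$ we have $\iota(I,J)=\lfloor m^2/4\rfloor$ and $W(I)=m\lfloor m^2/4\rfloor$. The cluster distance is $(m-1)^2$ by \cite{FG}. The table compares it with the two bounds of Theorem \ref{thm:main}.
$$\begin{array}{c|ccccccc}
m&2&3&4&6&10&20&50\\\hline
d(I,J)&1&4&9&25&81&361&2401\\
N(I,J)&1&2&6&19&85&670&10425\\
(3m/2-2)\,\iota(I,J)&1&5&16&63&325&2800&45625
\end{array}$$

\end{document}
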